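# Bounding $K_L\to\pi^0\nu\bar\nu$ by $B\to K^{(*)}\nu\bar\nu$ in the leptoquark model with gauged $U(1)_{L_\mu-L_\tau}$ and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $S_1$ leptoquark (LQ) model with gauged $U(1)_{L_\mu-L_\tau}$, the decays $B\to K^{(*)}\nu\bar\nu$ and $K_L\to\pi^0\nu\bar\nu$ have approximately the same enhancement if the couplings are real. We replace this relation by sharp bounds that hold for arbitrary CP phases, arbitrary neutrino flavors and any number of mediators. The new physics is assumed to be left-handed and to respect a parity under which only the up quark and its weak partner are odd. The rates, normalized to the standard model, then obey $R(K_L)\le 1.23\,R(B\to K\nu\bar\nu)$ and $R(K_L)\le 1.00\,R(B\to\pi\nu\bar\nu)$. Together with the Grossman–Nir bound, these are all the constraints that the symmetry places on the four rates. The Belle limit on $B\to K^*\nu\bar\nu$ gives ${\cal B}(K_L\to\pi^0\nu\bar\nu)\lesssim1.0\times10^{-10}$, five times below the Grossman–Nir limit. We implement the parity in the $S_1$ model and solve it in closed form. With the 2026 NA62 result, an enhancement of $B\to K\nu\bar\nu$ by a factor of 2.6 requires a mass-to-coupling ratio below $1.72$ TeV, whatever the phases.

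## I. Introduction

The transitions $d_i\to d_j\nu\bar\nu$ are loop-induced in the standard model (SM) and theoretically clean, which makes them sensitive to heavy new particles. We denote by $R_K$, $R_{K^*}$, $R_\pi$ and $R_L$ the branching ratios (BRs) of $B\to K\nu\bar\nu$, $B\to K^*\nu\bar\nu$, $B\to\pi\nu\bar\nu$ and $K_L\to\pi^0\nu\bar\nu$, each divided by its SM value. Belle II has found evidence for $B^+\to K^+\nu\bar\nu$ above the SM rate [1]. Its average with earlier searches, and the 90% C.L. Belle limit on the $K^*$ mode [2], correspond to [3]

$$
R_K=2.75\pm0.86,\qquad R_{K^*}\lesssim2.7 . \tag{1}
$$

In the kaon sector, NA62 [4] and KOTO [5] report

$$
{\cal B}(K^+\to\pi^+\nu\bar\nu)=(9.6^{+1.9}_{-1.8})\times10^{-11},\qquad {\cal B}(K_L\to\pi^0\nu\bar\nu)<2.2\times10^{-9}. \tag{2}
$$

The Grossman–Nir (GN) bound [6], ${\cal B}(K_L\to\pi^0\nu\bar\nu)\le4.3\,{\cal B}(K^+\to\pi^+\nu\bar\nu)$, lowers the second limit to about $5\times10^{-10}$.

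Chen and Chiang [7] charged the scalar LQ $S_1$ under $U(1)_{L_\mu-L_\tau}$, so that it couples only to third-generation leptons. Taking real and hierarchical couplings, they found $R_L\simeq R_K=R_{K^*}$, with values up to about 2.6. The same equality holds under minimal flavor violation (MFV) without new phases [8]. With a phase common to all three transitions, $R_L/R_K$ can instead reach about 6 [9].

Later studies of $B$–$K$ correlations have used rank-one couplings [10], the $S_1+S_3$ and $U_1$ LQs [3], and $U(2)$ flavor symmetry [11, 12]. They take the new coefficients to be real. With large phases, Ref. [13] finds from Eq. (2) and $\varepsilon_K$ that $R_L$ can reach five for couplings of a single chirality, and about ten when both chiralities are present.

In this study, we show that $B$ decays bound $K_L\to\pi^0\nu\bar\nu$ even when the phases are arbitrary. It suffices that left-handed new physics conserve a $Z_2$ symmetry, which we call up parity. The framework has the following features: (i) couplings to the charm and top doublets, including their phases and lepton flavors, are unrestricted; (ii) $R_L$ is bounded by $R_K$ and $R_\pi$ to all orders in the new couplings, without using meson mixing; (iii) the relation $R_L=R_K$ of Ref. [7] is recovered, in rephasing-invariant form, when $b\to s\nu\bar\nu$ has no new phase.

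Our argument borrows from three sources. Bounding an imaginary part by a modulus is the idea of Ref. [6]. Symmetries that single out one quark family were used by Branco, Grimus and Lavoura [14]. Gedalia, Kamenik, Ligeti and Perez [15] showed that, with two generations, the CP-violating left-handed $s\to d$ and $c\to u$ couplings are equal. In our case the $c\to u$ coupling vanishes, and the whole $K_L$ amplitude is the third-generation term neglected in that limit.

We derive the general bounds in Sec. II and solve the $S_1$ model in Sec. III. Section IV treats meson mixing, Sec. V gives the numerical results, and Sec. VI is a summary.

## II. $B\to K^{(*)}\nu\bar\nu$ and $K\to\pi\nu\bar\nu$ with up parity

Let $V$ be the Cabibbo–Kobayashi–Maskawa (CKM) matrix and $\Gamma_d$ the down-quark Yukawa matrix. The weak partner of the up-type quark $q$ is $d'_q=\sum_iV_{qi}d_i$. We make three assumptions.

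(a) The new particles are heavy, lepton number is conserved, and the only invisible final states are the three SM neutrinos. The $K\to\pi\pi$ amplitudes and the determination of $V$ are dominated by the SM.

(b) For $\Gamma_d=0$, the theory is invariant under $U(3)$ rotations of the right-handed down quarks.

(c) For $\Gamma_d=0$, the theory and its vacuum are invariant under up parity,

$$
Q_1=(u,d'_u)_L\to-Q_1,\qquad u_R\to-u_R . \tag{3}
$$

All other SM fields are even, and new fields may have either parity.

The SM satisfies these conditions. Condition (c) also holds under MFV, and for any new sector whose couplings to quarks involve only the charm and top multiplets.

By (a) and (b), the only dimension-six interaction is

$$
{\cal H}=C X_t\sum_{ij,\ell\ell'}{\cal C}^{\ell\ell'}_{ij}\,(\bar d_i\gamma_\mu P_Ld_j)(\bar\nu_\ell\gamma^\mu P_L\nu_{\ell'}),\qquad C=\frac{2G_F^2m_W^2}{\pi^2}=0.178~{\rm TeV}^{-2}, \tag{4}
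$$

where $X_t=1.469$. Each ${\cal C}_{ij}$ is a $3\times3$ matrix in neutrino flavor, with ${\cal C}_{ji}={\cal C}_{ij}^\dagger$. It contains both the SM and the new contributions, and the SM top loop gives $V_{ti}^*V_{tj}\mathbb 1$. For a matrix $A$ in neutrino flavor we define

$$
{\rm Re}\,A=\frac{A+A^\dagger}{2},\qquad {\rm Im}\,A=\frac{A-A^\dagger}{2i},\qquad \|A\|^2=\frac13{\rm Tr}A^\dagger A=\|{\rm Re}\,A\|^2+\|{\rm Im}\,A\|^2 . \tag{5}
$$

The last equality holds because the cross term is the trace of a commutator.

It is convenient to use

$$
M_{ij}=V_{ui}\,{\cal C}_{ij}\,V_{uj}^*,\qquad t_i=V_{ui}^*V_{ti}. \tag{6}
$$

The $M_{ij}$ are invariant under quark rephasing, and the top loop contributes $t_i^*t_j\mathbb 1$ to them. Since $t_d+t_s+t_b=0$, the $t_i$ form a unitarity triangle. Two of its angles, and the Jarlskog invariant $J$ [16], are given by

$$
t_b^*t_s=-|t_bt_s|e^{-i\gamma'},\qquad t_d^*t_b=-|t_dt_b|e^{-i\alpha},\qquad J={\rm Im}(t_s^*t_d)=|t_bt_s|\sin\gamma'=|t_dt_b|\sin\alpha . \tag{7}
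$$

Here $\alpha$ is the usual CKM angle, and $\gamma'$ is about one degree smaller than $\gamma$.

The operator in Eq. (4) has the SM Lorentz structure, so the form factors cancel in the ratios. The $K_L$ amplitude is the difference of the $s\to d$ and $d\to s$ amplitudes in the phase convention where $V_{us}^*V_{ud}$ is real. It is therefore proportional to ${\rm Im}\,M_{sd}$, also for unequal neutrino flavors [17]. Summing over final states, we have

$$
R_K=R_{K^*}=\frac{\|M_{bs}\|^2}{|t_bt_s|^2},\qquad R_\pi=\frac{\|M_{db}\|^2}{|t_dt_b|^2},\qquad R_L=\frac{\|{\rm Im}\,M_{sd}\|^2}{J^2}, \tag{8}
$$

$$
{\cal B}(K^+\to\pi^+\nu\bar\nu)=\kappa_+N^2\|M_{sd}\|^2,\qquad {\cal B}(K_L\to\pi^0\nu\bar\nu)=\kappa_LN^2\|{\rm Im}\,M_{sd}\|^2 . \tag{9}
$$

Here $N=X_t/(\lambda^5|V_{us}V_{ud}|)$ and $\lambda=|V_{us}|$. The constants are $\kappa_+=5.157\times10^{-11}$, which includes the electromagnetic correction, and $\kappa_L=2.231\times10^{-10}$ [18]. The tree-level $\tau$ contribution to charged $B$ decays is understood to be subtracted.

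We now impose up parity. In terms of the fields $d'_q$, the coefficient in Eq. (4) is a matrix $c$ with ${\cal C}=V^\dagger cV$. The operators multiplying $c_{cu}$ and $c_{tu}$ are odd under Eq. (3), so these entries vanish at every loop order. Using the unitarity of $V$, we obtain

$$
\sum_jM_{ij}=V_{ui}\sum_qV_{qi}^*\,c_{qu}=|V_{ui}|^2c_{uu}. \tag{10}
$$

Both $c_{uu}$ and $M_{ii}$ are Hermitian, and ${\rm Im}\,M_{ji}=-{\rm Im}\,M_{ij}$. The imaginary parts of the rows $i=s$ and $i=d$ therefore give

$$
{\rm Im}\,M_{sd}={\rm Im}\,M_{bs}={\rm Im}\,M_{db}\equiv J\,\Omega,\qquad R_L=\|\Omega\|^2 . \tag{11}
$$

Thus the $K_L$ amplitude is also a component of each $B$ amplitude. Inserting Eq. (11) in Eqs. (8) and (9), and using Eqs. (5) and (7), we find

$$
\begin{aligned}
R_K&=R_L\sin^2\gamma'+\|{\rm Re}\,M_{bs}\|^2/|t_bt_s|^2,\\
R_\pi&=R_L\sin^2\alpha+\|{\rm Re}\,M_{db}\|^2/|t_dt_b|^2,\\
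{\cal B}(K^+\to\pi^+\nu\bar\nu)&=\frac{\kappa_+}{\kappa_L}{\cal B}(K_L\to\pi^0\nu\bar\nu)+\kappa_+N^2\|{\rm Re}\,M_{sd}\|^2 .
\end{aligned} \tag{12}
$$

The last line is the GN bound. The first two give our main result:

$$
\boxed{\;R_L\le\frac{R_{K^{(*)}}}{\sin^2\gamma'},\qquad R_L\le\frac{R_\pi}{\sin^2\alpha}\;} \tag{13}
$$

These bounds are sharp, and the symmetry implies no others among the four rates. To see this, choose any four Hermitian matrices $\Omega$, ${\rm Re}\,M_{sd}$, ${\rm Re}\,M_{bs}$ and ${\rm Re}\,M_{db}$. Together with Eq. (11), they fix the off-diagonal $M_{ij}$. Set $M_{ii}=-\sum_{j\ne i}M_{ij}$, which is Hermitian by Eq. (11). All row sums then vanish, which means $c_{qu}=0$ for every $q$. The difference between this $c$ and its SM value is hence the coefficient of a parity-even operator $(\bar Q\gamma_\mu Q)(\bar L\gamma^\mu L)$. The quantity $R_L$ and the three non-negative remainders in Eq. (12) can therefore be chosen independently.

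The size of the new phase in $b\to s\nu\bar\nu$ gives a two-sided refinement. Let $A=M_{bs}/(t_b^*t_s)$, which equals $\mathbb 1$ in the SM. Define $\theta\in[0,\pi/2]$ by $\|{\rm Im}\,A\|=\|A\|\sin\theta$. Equations (7) and (11) give $\Omega={\rm Re}\,A-\cot\gamma'\,{\rm Im}\,A$. The triangle inequality then yields

$$
\frac{|\sin(\gamma'-\theta)|}{\sin\gamma'}\le\sqrt{\frac{R_L}{R_K}}\le\frac{\sin(\gamma'+\theta)}{\sin\gamma'} . \tag{14}
$$

At $\theta=0$ we have $R_L=R_K$. This is the relation of Ref. [7], obtained here without a coupling hierarchy or an expansion in $\lambda$.

The corrections to Eq. (13) are small and have three origins.

- By (b), $\Gamma_d$ can correct $c$ only through $\Gamma_d\Gamma_d^\dagger$. Its parity-odd entries are of order $y_b^2|V_{ub}|$ for $t\to u$, and $y_b^2|V_{ub}V_{cb}|$ or $y_s^2\lambda$ for $c\to u$. They change Eq. (11) by ${\cal O}(10^{-4})J$ times the size of the parity-even coefficients.
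- The charm and up loops, which we include in ${\cal C}$, differ between $K$ and $B$ kinematics. They affect the $K_L$ and $B$ amplitudes only at the per-mille level, as do the power corrections of order $m_b^2/m_W^2$.
- Indirect CP violation adds a term of size $|\varepsilon_K|\,{\rm Re}\,M_{sd}$ to the $K_L$ amplitude [19]. By Eqs. (2) and (9), it changes $\sqrt{R_L}$ by at most about $0.01$.

A bound survives if we add an arbitrary right-handed $b\to s$ coefficient $A'$, normalized like $A$. We keep Eq. (11) for the left-handed part and allow no right-handed $s\to d$ current. The rates become [20]

$$
R_K=\|A+A'\|^2,\qquad R_{K^*}=\Big(1-\frac\eta4\Big)\|A+A'\|^2+\frac\eta4\|A-A'\|^2,\qquad \eta=3.33 . \tag{15}
$$

Since $\sin\gamma'\sqrt{R_L}\le\|A\|$ and $2\|A\|\le\|A+A'\|+\|A-A'\|$, it follows that

$$
R_L\le\frac{1}{4\sin^2\gamma'}\left[\sqrt{R_K}+\sqrt{\frac{4R_{K^*}-(4-\eta)R_K}{\eta}}\,\right]^2 . \tag{16}
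$$

## III. $B\to K^{(*)}\nu\bar\nu$ and $K\to\pi\nu\bar\nu$ via LQ $S_1$

We take the fields and $U(1)_{L_\mu-L_\tau}$ charges of Ref. [7]. In the basis where the up-type quarks are diagonal, the LQ interactions are

$$
-{\cal L}\supset\sum_k\left(y_k\,\overline{Q^c_k}\,i\tau_2L_\tau+y^R_k\,\overline{u^c_{Rk}}\,\tau_R\right)S_1^*+{\rm H.c.} \tag{17}
$$

We assign even parity to $S_1$. This sets $y_1=y_1^R=0$ and leaves the other couplings arbitrary and complex.

Up parity also forbids the first row of $\Gamma_d$. That row can be generated by one parity-odd vector-like down quark $D$, neutral under $U(1)_{L_\mu-L_\tau}$:

$$
-{\cal L}\supset y_D\,\bar Q_1HD_R+M_D\,\bar D_LD_R+\sum_j\mu_j\,\bar D_Ld_{Rj}+{\rm H.c.} \tag{18}
$$

Only the soft terms $\mu_j$ break the parity, and the gauge symmetries forbid Yukawa couplings of $D$ to $S_1$. Integrating out $D$ gives $(\Gamma_d)_{1j}=-y_D\mu_j/M_D$, so that any quark masses and CKM matrix can be reproduced. Its other effects decouple as $1/M_D^2$, and we take $M_D$ large enough to neglect them.

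The couplings to the down-type mass eigenstates are $Y_i=\sum_kV_{ki}y_k$. Tree-level exchange of an LQ of mass $m$ gives

$$
\delta M^{\tau\tau}_{ij}=-t_i^*t_j\,a_i^*a_j,\qquad a_i=\frac{Y_i}{V_{ti}\,m\sqrt{2CX_t}},\qquad \sum_it_ia_i=\frac{y_1}{m\sqrt{2CX_t}} . \tag{19}
$$

For $y_1\neq0$, the first equality in Eq. (11) would be replaced by

$$
{\rm Im}\,M^{\tau\tau}_{sd}-{\rm Im}\,M^{\tau\tau}_{bs}=-\frac{{\rm Im}(V_{us}Y_s^*y_1)}{2m^2CX_t}. \tag{20}
$$

The right-hand side is small for real $y_k$ in the standard CKM phase convention, which explains the finding of Ref. [7]. For a generic phase it is not small: with $m=1.5$ TeV, $|Y_s|=0.06$ and $|y_1|=0.02$, it can reach about $7J$. A rephasing of $Q_1$ moves a phase between $V_{us}$ and $y_1$, so the reality of $y_1$ depends on the convention. The condition $y_1=0$ does not.

From now on $y_1=0$. We allow any number of copies of $S_1$ with the same charges and parity, and define

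$$
\xi_s=\sum|a_s|^2,\qquad \xi_b=\sum|a_b|^2,\qquad z=-\sum a_s^*a_b,\qquad \zeta=e^{i\gamma'}(1+z)=|\zeta|e^{i\varphi}, \tag{21}
$$

where the sums run over the copies. The Cauchy–Schwarz inequality gives $|z|^2\le\xi_s\xi_b$, with equality for a single LQ. In that case $\xi_b=(1.383~{\rm TeV}\,|Y_b|/m)^2$.

Let $r_b=|t_b/t_s|$ and $r_d=|t_d/t_s|$. The top and LQ parts of $M$ have vanishing row sums, so they satisfy $M_{sd}=-M_{ss}-M_{sb}$ and $M_{db}=-M_{bb}-M_{sb}$. Adding the charm term to $M_{sd}$, we get

$$
M^{\tau\tau}_{sb}=-|t_s|^2r_b\,\zeta,\qquad M^{\tau\tau}_{db}=|t_s|^2r_b\left[\zeta+r_b(\xi_b-1)\right],\qquad M^{\tau\tau}_{sd}=-|t_s|^2\,T, \tag{22}
$$

$$
T=1+x_\tau-\xi_s-r_b\zeta,\qquad x_\ell=\frac{|V_{us}V_{ud}V_{cs}V_{cd}|\,X_c^\ell}{X_t|t_s|^2}, \tag{23}
$$

where $X_c^\ell$ is the charm contribution for flavor $\ell$. The $\nu_e$ and $\nu_\mu$ channels keep their SM values. The rates are therefore

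$$
R_K=\frac23+\frac{|\zeta|^2}{3},\qquad R_L=\frac23+\frac{|\zeta|^2\sin^2\varphi}{3\sin^2\gamma'},\qquad R_\pi=\frac23+\frac{|\zeta+r_b(\xi_b-1)|^2}{3r_d^2}, \tag{24}
$$

$$
{\cal B}(K^+\to\pi^+\nu\bar\nu)=\frac{\kappa_+N^2|t_s|^4}{3}\left(2\,|1+x_e-r_be^{i\gamma'}|^2+|T|^2\right). \tag{25}
$$

A single LQ has three parameters, $\zeta$ and $\xi_s$. Measurements of $R_K$, $R_L$ and the $K^+$ rate thus determine $R_\pi$ and $m/|Y_b|$ up to a discrete ambiguity.

An upper limit on the $K^+$ rate is a condition $|T|\le T_0$. By Eq. (23), it requires $r_b|{\rm Im}\,\zeta|\le T_0$ and bounds $\xi_s$ from above. Suppose also that $\xi_b\le\bar\xi$. Since $|z|=|\zeta-e^{i\gamma'}|$, the Cauchy–Schwarz inequality gives

$$
|\zeta-e^{i\gamma'}|^2\le\bar\xi\left[1+x_\tau-r_b\,{\rm Re}\,\zeta+\sqrt{T_0^2-r_b^2({\rm Im}\,\zeta)^2}\,\right]. \tag{26}
$$

This condition is also sufficient, because a single LQ with $\xi_s$ equal to the bracket has $|T|=T_0$ and $\xi_b\le\bar\xi$. Equation (26) is thus the exact region allowed by the two limits, and additional copies of $S_1$ do not enlarge it.

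Replacing the square root by $T_0$ encloses this region in a disc, which we write as

$$
\cos(\varphi-\varphi_0)\ge\frac{|\zeta|^2+1-\bar\xi\,(1+x_\tau+T_0)}{w\,|\zeta|},\qquad we^{i\varphi_0}=2e^{i\gamma'}-r_b\bar\xi,\quad w>0 . \tag{27}
$$

For given $R_K$, there is no solution if the right-hand side exceeds one, which bounds $\bar\xi$ from below. Otherwise $\varphi$ is confined to an arc. If the arc excludes $\sin\varphi=0$, Eq. (24) gives a nontrivial lower bound on $R_L$.

## IV. Constraints from $\Delta K=2$ and $\Delta B=2$

For a single LQ, the $\nu_\tau$–$S_1$ box gives [21]

$$
{\cal H}(\Delta F=2)=\frac{(Y_i^*Y_j)^2}{128\pi^2m^2}\,(\bar d_i\gamma_\mu P_Ld_j)^2 . \tag{28}
$$

This coefficient is one quarter of that in the first version of Ref. [7]. The SM top box has the coefficient $G_F^2m_W^2S_0(V_{ti}^*V_{tj})^2/(4\pi^2)$, with $S_0=2.32$. Neglecting the QCD running between $m$ and $m_t$, the ratio of the two is

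$$
h_{ij}=h_0\,(a_i^*a_j)^2,\qquad h_0=\frac{G_F^2m_W^2m^2X_t^2}{2\pi^4S_0}=9.4\times10^{-3}\left(\frac{m}{1.5~{\rm TeV}}\right)^2 . \tag{29}
$$

The LQ parts of Eq. (22) then give

$$
h_{sb}=h_0z^2,\qquad |h_{db}|=h_0\frac{|e^{i\gamma'}z+r_b\xi_b|^2}{r_d^2},\qquad \frac{\delta\varepsilon_K}{\varepsilon_K^{tt}}=h_0\,\frac{{\rm Im}\left[(\xi_s+r_be^{i\gamma'}z)^2\right]}{{\rm Im}\left[(1-r_be^{i\gamma'})^2\right]}, \tag{30}
$$

where $\varepsilon_K^{tt}$ is the SM top-box contribution. To first order, ${\rm Re}\,h_{sb}$ is the fractional shift of $\Delta m_{B_s}$, and ${\rm Im}\,h_{sb}$ is the shift of the mixing phase $\phi_s$. The box for $D$–$\bar D$ mixing is proportional to $(y_1^*y_2)^2$ and vanishes.

## V. Numerical results and discussions

All numbers below follow from the preceding formulas with central input values. We use $|V_{us}|=0.2250$, $|V_{ud}|=0.9744$, $|V_{ub}|=3.73\times10^{-3}$, $|V_{td}|=8.58\times10^{-3}$, $|V_{ts}|=0.0411$ and $|V_{cs}V_{cd}|=0.2189$ [22]. These give

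$$
r_b=0.403,\qquad r_d=0.904,\qquad \gamma'=64.6^\circ,\qquad \sin^2\gamma'=0.816,\qquad \sin^2\alpha=0.999, \tag{31}
$$

and ${\cal B}(K_L\to\pi^0\nu\bar\nu)^{\rm SM}=2.9\times10^{-11}$.

The general bounds become $R_L\le1.23\,R_{K^{(*)}}$ and $R_L\le1.00\,R_\pi$. A change of $3^\circ$ in $\gamma'$ moves the first coefficient by 5%. With the Belle limit in Eq. (1), we obtain

$$
R_L\lesssim3.3,\qquad {\cal B}(K_L\to\pi^0\nu\bar\nu)\lesssim1.0\times10^{-10}. \tag{32}
$$

This is five times below the GN limit and twenty times below the KOTO limit. If $B\to K\nu\bar\nu$ turns out to have its SM rate, the $K_L$ rate cannot exceed its SM value by more than 23%.

With right-handed $b\to s$ currents, Eq. (16) gives $R_L\lesssim4.1$ for $R_{K^*}\le2.7$ and $R_K\le4.5$, the $2\sigma$ upper end of Eq. (1). A tenfold enhancement such as that of Ref. [13] would therefore require a violation of up parity, a right-handed $s\to d$ current, or a failure of assumption (a).

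We now turn to the $S_1$ model. We take $X_c^{e}=1.053\times10^{-3}$ and $X_c^\tau=0.711\times10^{-3}$, as in Ref. [12], and add to each the long-distance term $0.04\,\lambda^4$ [23]. Then $x_e=0.441$ and $x_\tau=0.311$, and Eq. (25) becomes

$$
{\cal B}(K^+\to\pi^+\nu\bar\nu)=\left(5.91+1.70\,|T|^2\right)\times10^{-11}. \tag{33}
$$

The $2\sigma$ upper end of the NA62 range is $13.4\times10^{-11}$, which corresponds to $T_0=2.10$.

Consider $R_K=2.6$, that is, $|\zeta|^2=5.8$. At $\bar\xi=0.65$, the right-hand side of Eq. (27) is $4.584/4.582>1$, and there is no solution. The disc contains the SM point $\zeta=e^{i\gamma'}$, so larger values of $|\zeta|$ are excluded as well. For any phases and any number of LQs, we conclude that

$$
R_K\ge2.6\quad\Longrightarrow\quad\xi_b>0.65 . \tag{34}
$$

For a single LQ this means $m/|Y_b|<1.72$ TeV. In the same way, $R_K\ge2$ requires $\xi_b>0.32$, or $m/|Y_b|<2.5$ TeV.

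For moderate couplings, $R_L$ is bounded on both sides. At $R_K=2.6$, Eqs. (24) and (27) give

$$
\begin{aligned}
\bar\xi=0.85:&\qquad 43.6^\circ\le\varphi\le104.6^\circ,\qquad 1.79\le R_L\le3.04,\\
\bar\xi=1.00:&\qquad 34.9^\circ\le\varphi\le116.9^\circ,\qquad 1.44\le R_L\le3.04 .
\end{aligned} \tag{35}
$$

The first line corresponds to $m=1.5$ TeV and $|Y_b|\le1$. In both cases $0.65<\xi_b\le1$, and Eq. (24) predicts $2.7<R_\pi<3.4$. The lower bound on $R_L$ is effectively lost for $\bar\xi\gtrsim1.9$, whereas the upper bound does not depend on $\bar\xi$.

Table I shows three single-LQ points with $R_K=2.6$. Each is within $1\sigma$ of the NA62 result and of the average for $R_K$. The real part of the $\nu_\tau$ amplitude in $K^+\to\pi^+\nu\bar\nu$ has the sign opposite to the SM one, as in one branch of the $U(2)$ fits [11, 12].

**Table I.** Points with $m=1.5$ TeV and $\xi_b=1$, i.e., $|Y_b|=1.08$. All have $R_K=R_{K^*}=2.6$ and $R_\pi=3.03$.

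| $\varphi$ | $z$ | $\xi_s$ | $R_L$ | $10^{11}{\cal B}(K^+\to\pi^+\nu\bar\nu)$ | ${\rm Re}\,h_{sb}$ | $\delta\phi_s$ (rad) | $\lvert h_{db}\rvert$ | $\delta\varepsilon_K/\varepsilon_K^{tt}$ |
|---|---|---|---|---|---|---|---|---|
| $45^\circ$ | $1.27-0.81i$ | 2.26 | 1.85 | 11.3 | 0.9% | $-0.019$ | 4.0% | $-2.8\%$ |
| $64.6^\circ$ | $1.41$ | 1.98 | 2.60 | 9.2 | 1.9% | $0$ | 3.0% | $-3.6\%$ |
| $90^\circ$ | $1.18+1.03i$ | 2.45 | 3.04 | 9.7 | 0.3% | $+0.023$ | 2.6% | $-4.3\%$ |

The second point has $R_L=R_K$. The third saturates the upper bound on $R_L$ implied by Eq. (24). The shifts in the mass differences and in $\varepsilon_K$ are all below 5%. The shifts in $\phi_s$ at the first and third points are somewhat larger than its present uncertainty of about $0.015$ rad [22]. Better measurements of $\phi_s$ will thus test how far $R_L/R_K$ can depart from one.

The top loop changes the left-handed $Z\tau\tau$ coupling by $\frac{3}{32\pi^2}\frac{m_t^2}{m^2}\big(\ln\frac{m^2}{m_t^2}-1\big)|y_3|^2$ [24]. This is about $4.5\times10^{-4}$ at these points, within the LEP uncertainty.

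Finally, the explanation of $R(D^{(*)})$ in Ref. [7] rests on the product of $y_3$ and $y_2^R$. Both couplings are allowed by up parity, and $y_2^R$ does not enter the tree-level $d_i\to d_j\nu\bar\nu$ amplitudes. That explanation remains available, and we have not repeated its fit.

## VI. Summary

We have shown that left-handed new physics which conserves up parity satisfies $R_L\le R_{K^{(*)}}/\sin^2\gamma'$ and $R_L\le R_\pi/\sin^2\alpha$. The bounds hold for arbitrary phases, neutrino flavors and mediators, and with the GN bound they describe exactly the region allowed by the symmetry. They are conditional on that symmetry, and Eq. (20) shows that it cannot simply be dropped. Within this class of theories, present $B$ data imply ${\cal B}(K_L\to\pi^0\nu\bar\nu)\lesssim1.0\times10^{-10}$.

In the $S_1$ model with gauged $U(1)_{L_\mu-L_\tau}$, the parity replaces the assumption of real couplings, and the four rates follow in closed form. An enhancement $R_K=2.6$ is compatible with NA62, but only for $m/|Y_b|<1.72$ TeV. For $m/|Y_b|\ge1.5$ TeV, it implies $1.79\le R_L\le3.04$ and a roughly threefold enhancement of $B\to\pi\nu\bar\nu$. Belle II, NA62 and KOTO II can test these predictions.
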